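\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\BB}{\mathbb B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{Step #1. #2.}}

\begin{document}

\title[Existence of geodesics for the CLE$_4$ metric]{The conformally invariant metric on CLE$_4$:\\ a short proof of the existence of geodesics}
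\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kammerer, Kavvadias, Miller and Tian proved that every weak geodesic CLE$_4$ metric coupling has geodesics and is a geodesic CLE$_4$ metric coupling, and conversely. Their proof goes through tail bounds for distances across rectangles and a multi-scale four-arm estimate. We give a short proof of the full equivalence which needs neither. Two generations of two-valued sets of the Gaussian free field produce loops that a small metric ball cannot bypass, a mass transport argument rules out travel along the domain boundary, and the rest is compactness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

The conformal loop ensemble CLE$_4$ \cite{Sh,SW} is a conformally invariant random family of disjoint simple loops in a simply connected domain. Werner and Wu \cite{WeWu} found a conformally invariant way to discover its loops from the boundary, the \emph{uniform exploration}, in which the discovery time of a loop plays the role of its distance to the boundary. Kammerer, Kavvadias, Miller and Tian extended these times to a metric on the loops. They construct it as a subsequential limit in \cite{KKMT1}, show that it has geodesics in \cite{KKMT2}, and prove that it is unique in \cite{KKMT3}. They also report an earlier unpublished construction by Sheffield, Watson and Wu, which did not treat geodesics.

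This paper gives a new proof of the main theorem of \cite{KKMT2}. No result of \cite{KKMT1,KKMT2,KKMT3} is used.

\subsection{Geodesics in random metric spaces}

For scaling limits of planar maps \cite{LG} and for Liouville quantum gravity metrics \cite{DFGPS}, geodesics come for free from the mode of convergence. For CLE$_4$ only the distances between loops are given. A geodesic has to be a continuous planar path which touches a dense set of loops, although no two loops touch each other.

To our knowledge, the only earlier proof that such paths exist is that of \cite{KKMT2}. It bounds by $\varepsilon^{2+o(1)}$ the probability that two disjoint metric balls reach a given Euclidean ball of radius $\varepsilon$, and by $\varepsilon^{4+o(1)}$ at the boundary. This requires estimates for distances across rectangles, an analysis of how metric balls hit sets, and Zhan's estimates for pairs of SLE curves. Loops that geodesics are forced to meet also appear in \cite{KKMT3}, in a multi-scale argument which builds on \cite{KKMT2}.

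\subsection{Setup}

Let $U\subsetneq\mathbb C$ be a simply connected domain. We understand $\overline U$, $\partial U$ and Hausdorff convergence in the prime end compactification, which a conformal map identifies with $\overline\D$. Boundary arcs are closed and non-degenerate unless stated otherwise. Let $\Gamma_U$ be a non-nested CLE$_4$ in $U$. \emph{We identify each loop with the closed Jordan region that it bounds.} The \emph{carpet} is the complement in $\overline U$ of the interiors of the loops. For a simply connected domain $V\subset U$, let $V^\star$ be $V$ minus the closure of the union of the loops not contained in $V$.

Let $D$ be a metric on $\Gamma_U$. For a loop $\cL$, let $\cB_t(\cL)$ be the closure of the union of the loops $\cM$ with $D(\cM,\cL)\le t$. Put
\[
d_\cL(x)=\inf\{t\ge0:x\in\cB_t(\cL)\},\qquad D(\cL,X)=\inf_X d_\cL ,
\]
the latter for sets $X\subset\overline U$ other than loops. If $I$ is an arc or all of $\partial U$, let $\cB_t(I)$ be the closure of the union of $I$ and the loops $\cM$ with $D(\cM,I)\le t$. Define $d_I$ in the same way, and put $D(I,X)=\inf_Xd_I$. Replacing $\le t$ by $<t$ defines $\cB_t^-$.

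A continuous path $P\colon[0,1]\to\overline U$ in the carpet is \emph{admissible} if the points of its range that lie on loops are dense in its range. Its \emph{length} $\len(P)$ is the supremum of $\sum_jD(\cL_{j-1},\cL_j)$ over finite sequences of loops visited by $P$ in that order. A \emph{geodesic} from $A$ to $B$ is an admissible path from $A$ to $B$ of length $D(A,B)$. The \emph{internal distance} $D(A,B;X)$ is the infimum of the lengths of admissible paths from $A$ to $B$ in $X$.

\subsection{Main results}

We recall the two definitions of \cite[Section~1.4]{KKMT2}. Both concern a family of couplings $(\Gamma_U,D^U)$, one for each $U$, in which $D=D^U$ is a random metric on $\Gamma_U$. Both require the following.
\begin{itemize}
\item[(CI)] A conformal map $\phi$ sends the law of $(\Gamma_U,D^U)$ to that of $(\Gamma_{\phi(U)},D^{\phi(U)})$.
\item[(UE)] The loops, labeled by $D(\cL,\partial U)$, have the law of a CLE$_4$ labeled by the discovery times of its uniform exploration. In particular the labels lie in $(0,\infty)$.
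\end{itemize}
A \emph{source} is a loop or a deterministic arc. In the two definitions, $A$ and $B$ are arbitrary disjoint sources (if just one is an arc, it is $A$), $V\subset U$ is a deterministic simply connected domain, $I$ is a deterministic arc, and all conditions hold a.s. Let $\mathcal F_{V,I}$ be generated by the loops not contained in $V$ and by the ball processes from these loops and from $I$, each stopped on reaching $\partial V^\star$. Write
\[
K(A,B)=\{x\in\overline U: d_A(x)+d_B(x)=D(A,B)\}.
\]

\begin{definition}\label{def:weak}
A \emph{weak geodesic CLE$_4$ metric coupling} satisfies (CI), (UE) and:
\begin{enumerate}[label=(W\arabic*)]
\item Each ball $\cB_t(A)$ is connected.
\item $\cB_s(A)$ tends to $\cB_t(A)$ as $s\downarrow t$, and to $\cB^-_t(A)$ as $s\uparrow t>0$, in the Hausdorff sense.
\item If $\cB_t(A)\cap B=\emptyset$, then $D(A,B)=t+\inf_{\cB_t(A)}d_B$.
\item The closure of $K(A,B)$ has a component which meets both $A$ and $B$.
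\item One can couple $(\Gamma_U,D)$ with metrics $D^W$ on the loops in the components $W$ of $V^\star$ so that:
\begin{enumerate}[label=(\alph*)]
\item given $\mathcal F_{V,I}$, the pairs $(\Gamma_U|_W,D^W)$ are independent, each with the law that the family assigns to $W$;
\item $D\le D^W$ on the loops in $W$;
\item for $\cL\subset W$ and $t\le D(\cL,\partial W)$, the balls of radius $t$ about $\cL$ for $D$ and for $D^W$ have the same intersection with $W$.
\end{enumerate}
\end{enumerate}
\end{definition}

\begin{definition}\label{def:geo}
A \emph{geodesic CLE$_4$ metric coupling} satisfies (CI), (UE) and:
\begin{enumerate}[label=(G\arabic*)]
\item There is a geodesic from $A$ to $B$.
\item $t\mapsto\cB_t(A)$ is c\`adl\`ag in the Hausdorff sense.
\item If $\cB_s(A)$ meets $\cB_t(B)$, then $D(A,B)\le s+t$.
\item Condition (W5)(a) holds with $D^W=D(\cdot,\cdot\,;W)$.
\end{enumerate}
\end{definition}

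\begin{remark}
The infimum in (W3) is written $D(\cB_t(A),B)$ in \cite{KKMT2}. We have also made two readings explicit. First, (W4) is printed there for loops, with ``contains'' for ``meets'', and is then imposed on arcs. For loops the two wordings agree, by Lemma~\ref{lem:basic}(c). For an arc, only its points nearest to $B$ can lie in $K(A,B)$. Second, (W5)(c) is printed as an equality of balls. This is the same condition for $t<D(\cL,\partial W)$, but at the final time the $D$-ball may swallow a loop outside $W$. Neither reading strengthens the hypotheses of Definition~\ref{def:weak}.
\end{remark}

The main theorem of \cite{KKMT2} is the following.

\begin{theorem}[Existence of geodesics]\label{thm:main}
Every weak geodesic CLE$_4$ metric coupling is a geodesic CLE$_4$ metric coupling. In particular, a.s.\ any two loops are joined by a geodesic. Conversely, every geodesic CLE$_4$ metric coupling is a weak geodesic CLE$_4$ metric coupling.
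\end{theorem}

The proof also recovers two further properties from \cite{KKMT2}.

\begin{theorem}[Behavior of geodesics]\label{thm:behavior}
For such a coupling, a.s.\ every geodesic between two loops $A$ and $B$ avoids $\partial U$, and the distances from $A$ to the loops it visits are dense in $[0,D(A,B)]$.
\end{theorem}

We do not reprove the quantitative estimates of \cite{KKMT2}, or their consequence that the part of a geodesic off the loops has Hausdorff dimension zero. These are not part of Theorem~\ref{thm:main}.

\subsection{Techniques}

Couple the uniform exploration with a Gaussian free field (GFF), following \cite{WaWu,AS}. A two-valued set cuts the disk into positive and negative cells, and the loops discovered early avoid the negative cells. Inside a positive cell we draw a second two-valued set. Its edges lie in CLE$_4$ loops, and a change of sign shows that none of its cells reaches $\partial\D$. Hence every route to $\partial\D$ through the positive cell must cross a fixed sequence of loops.

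A ball might still pass from one positive cell to another through points of $\partial\D$. We exclude this with the hyperbolic mass transport principle of Benjamini and Schramm \cite{BS}, used in the way that is familiar from the study of ends of invariant percolation clusters \cite{BLPS}. Locality then moves the conclusion from the boundary to the interior: a connected piece of a small ball which avoids all large loops has small diameter.

As in \cite[Section~6]{KKMT2}, we build the geodesic from a totally ordered family of loops in $K(A,B)$, using (W4) and lower semicontinuity. Here a single maximal family suffices.

\subsection{Outline}

Section~\ref{sec:prelim} collects consequences of the axioms and the results that we cite. Section~\ref{sec:cut} finds the unavoidable loops, Section~\ref{sec:boundary} treats travel along the boundary, and Section~\ref{sec:short} combines the two. Section~\ref{sec:existence} proves the theorems.

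\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

By (CI) we take $U=\D$. We fix a countable family of arcs, containing those with rational angles as endpoints and any others under consideration, and use only these as sources. Statements hold a.s., simultaneously for all sources.

A \emph{continuum} is a compact connected set with more than one point. A family of sets is \emph{null} if for each $\varepsilon>0$ only finitely many members have diameter above $\varepsilon$. The loops are disjoint, lie in $\D$, and form a null family \cite{SW}. Consequently $V^\star=V\setminus\bigcup_{\cL\not\subset V}\cL$, and a loop which meets a component of $V^\star$ lies in it.

We use two classical facts, for which see \cite{Wh} and \cite[Theorem~2.1]{Po}.
\begin{enumerate}[label=(T\arabic*)]
\item If a continuum $C$ is not contained in an open set $W$, then the closure of each component of $C\cap W$ meets $\partial W$. Hence every nonempty relatively open subset of a continuum contains a continuum.
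\item The complementary components of a locally connected continuum in the sphere form a null family, and their Riemann maps extend continuously to $\overline\D$.
\end{enumerate}

\begin{lemma}\label{lem:dense}
A nonempty random $\sigma$-compact set $Z\subset\partial\D$ with M\"obius invariant law is a.s.\ dense.
\end{lemma}

\begin{proof}
The probability that $Z$ meets $I$ is the same for all arcs $I\ne\partial\D$. Letting $I$ increase to $\partial\D\setminus\{1\}$ shows that it equals $\mathbb P[Z\ne\{1\}]$, which is $1$ by rotation invariance.
\end{proof}

\subsection{Distance functions}

This subsection applies under either definition.

\begin{lemma}\label{lem:basic}
Let $A,B$ be disjoint sources and $\cL$ a loop.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\{d_A\le t\}=\cB_t(A)$ and $\cB_0(A)=A$. In particular $d_A$ is lower semicontinuous.
\item $0<D(A,B)=D(B,A)<\infty$, and $d_A+d_B\ge D(A,B)$.
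\item $D(A,\cL)-d_\cL\le d_A\le D(A,\cL)+d_\cL$. In particular $d_A=D(A,\cL)$ on $\cL$.
\item $K(A,B)$ is compact and $d_A$ is continuous on it.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the right-continuity of balls and the positivity of the labels. The triangle inequality gives $d_\cM\le D(\cM,\cL)+d_\cL$ for loops $\cM$. Hence $D(\cM,A)\le D(\cM,\cL)+D(\cL,A)$ for every source $A$, and so
\begin{equation}\label{eq:tri}
d_A\le D(\cL,A)+d_\cL .
\end{equation}

Under Definition~\ref{def:weak}, (W3) with $t=0$ gives $D(A,B)=\inf_Ad_B$. With the definitions, this yields $D(A,B)=D(B,A)=\inf_Bd_A$. So for $t<D(A,B)$ the ball $\cB_t(A)$ misses $B$, and $d_B\ge D(A,B)-t$ on it by (W3). This is the inequality in (b).

Under Definition~\ref{def:geo}, that inequality is (G3). Evaluating it on an arc $A$ gives $D(B,A)\ge D(A,B)$, which proves symmetry for two arcs. If $B$ is a loop, the loops on a geodesic from $A$ to $B$ are within distance $D(A,B)$ of $B$ and accumulate at its starting point. This gives the reverse inequality.

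In both cases positivity follows from (a). The set $\{z\in\partial\D:d_\cL(z)<\infty\}$ does not depend on $\cL$ and is nonempty by (UE), so it is dense by Lemma~\ref{lem:dense}. With \eqref{eq:tri}, this gives finiteness. Part (c) follows from (b) and \eqref{eq:tri}. Finally $K(A,B)=\{d_A+d_B\le D(A,B)\}$ is closed, and on it $d_A=D(A,B)-d_B$ is also upper semicontinuous.
\end{proof}

Let $P$ be an admissible path with range $R$ and length $\ell<\infty$. For each time $u$ at which $P$ is on a loop, call that loop $\cL_u$ and let $\sigma(u)$ be the length of $P|_{[0,u]}$. Then $D(\cL_u,\cL_{u'})\le|\sigma(u)-\sigma(u')|$. Let $G\subset R\times[0,\ell]$ be the closure of the set of pairs $(P(u),\sigma(u))$. By admissibility $G$ projects onto $R$, and by lower semicontinuity
\begin{equation}\label{eq:G1}
d_{\cL_u}(x)\le|\sigma(u)-s|\qquad\text{for }(x,s)\in G.
\end{equation}
Apply Lemma~\ref{lem:basic}(c) to $\cL_u$ and let $\sigma(u)\to s'$. For every source $A$ we get
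\begin{equation}\label{eq:G2}
|d_A(x)-d_A(x')|\le|s-s'|\qquad\text{for }(x,s),(x',s')\in G.
\end{equation}

\begin{lemma}\label{lem:inK}
Every geodesic from $A$ to $B$ lies in $K(A,B)$.
\end{lemma}

\begin{proof}
Choose $(P(0),a)$ and $(P(1),b)$ in $G$. By \eqref{eq:G2}, $d_A(x)+d_B(x)\le|s-a|+|s-b|$ on $G$. At $(P(0),a)$, Lemma~\ref{lem:basic}(b) gives $|a-b|\ge D(A,B)=\ell$. Thus $\{a,b\}=\{0,\ell\}$ and $d_A+d_B\le\ell$ on $R$.
\end{proof}

\subsection{Two-valued sets of the GFF}\label{sec:tvs}

Let $\Phi$ be a zero-boundary GFF in $\D$, normalized as in \cite{AS}, so that $\lambda=\sqrt{\pi/8}$. For $a,b>0$ with $a+b\ge2\lambda$, the \emph{two-valued set} $\A_{-a,b}$ is the unique thin local set of $\Phi$, connected to the boundary, whose harmonic function takes only the values $-a$ and $b$ \cite[Proposition~2]{ASW}. It is a conformally covariant function of $\Phi$. We call its complementary components \emph{cells}. Given the set and the values, the field in each cell is the value of the cell plus an independent zero-boundary GFF, so the construction can be iterated. We use the following known facts.
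\begin{enumerate}[label=(F\arabic*)]
\item Suppose that finitely many rounds of iteration produce a set whose values all lie in $[-a,b]$. Then it is contained in $\A_{-a,b}$, and its cells of value $-a$ or $b$ are cells of $\A_{-a,b}$ with the same value. (Add $\A_{-a-v,b-v}$ in each cell of value $v\in(-a,b)$ and use uniqueness, as in \cite[Section~3.2]{AS}.)
\item If $b\ge2\lambda$, no cell of $\A_{-a,b}$ of value $b$ has a point of $\partial\D$ in its closure.
\item If $a+b=2\lambda$, the cells are Jordan domains and form a null family. The set $\A_{-a,b}\cap\D$ is a union of disjoint crosscuts, each lying on the boundary of exactly two cells, one of each value. Distinct cells of the same value have disjoint closures.
\end{enumerate}
For (F2) and (F3) see \cite[Sections~3 and~4]{AS}. The null property is Proposition~3.15 there, and the statements on intersections are restated in \cite[Lemma~4.6]{DLQ}. See also \cite[Section~2]{QW}.

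In the setting of (F3), we call the closed crosscuts \emph{edges}. They form a null family, since the cells do and are Jordan domains. Two edges never share an endpoint, since three cells would meet there. Their endpoints are dense in $\partial\D$ by Lemma~\ref{lem:dense}. For a cell $O$, put $Z_O=\partial O\cap\partial\D$ and call the components of $\partial\D\setminus Z_O$ the \emph{gaps} of $O$. The curve $\partial O$ consists of $Z_O$ and one edge spanning each gap. As edges are disjoint, $Z_O$ is a nonempty perfect set.

\subsection{The GFF and the uniform exploration}

For $s=2^{-n}$, let $\BB_s^1=\A_{-s,2\lambda-s}$. Obtain $\BB_s^{j+1}$ from $\BB_s^j$ by adding $\A_{-s,2\lambda-s}$ in each cell of value $-js$. The values of $\BB_s^j$ are thus $-js$ and $2\lambda-ks$ for $1\le k\le j$. Cells of the latter kind are never changed again, and a given point a.s.\ ends up in one. Let $\BB_s$ be the closure of $\bigcup_j\BB_s^j$.
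\begin{enumerate}[label=(F\arabic*),start=4]
\item The sets $\BB_{2^{-n}}$ increase with $n$. The closure $\BB_0$ of their union is the carpet of a CLE$_4$. Its value in a loop $\cL$ is $2\lambda-c_0t_\cL$, where $(t_\cL)$ are the discovery times of a uniform exploration and the constant $c_0>0$ fixes the unit of time. At a given point, this value is the limit in probability of the values of $\BB_{2^{-n}}$.
\end{enumerate}
This is \cite[Section~6, in particular Proposition~6.6]{AS}, with \cite[Lemma~2.2(3)]{AS} for the convergence. The coupling itself is due to Wang and Wu \cite{WaWu}.

From now on $D$ is a weak geodesic coupling, except in the proof of the converse. By (UE) we may sample $\Phi$ so that $t_\cL=D(\cL,\partial\D)$, conditionally independently of $D$ given the labeled loops. The law of $(\Gamma_\D,D,\Phi)$ is then M\"obius invariant.

\section{Unavoidable loops near the boundary}\label{sec:cut}

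Fix $r=1/2$, so that $r<\lambda$, and fix $\eta>0$ with $3c_0\eta<r$. We call a cell of $\A_{-r,2\lambda-r}$ \emph{positive} or \emph{negative} according to the sign of its value. The aim of this section is the following result.

\begin{proposition}\label{prop:cut}
The ball $\cB_{3\eta}(\partial\D)$ meets no negative cell. If $O$ is a positive cell, then each $z\in Z_O$ has arbitrarily small neighborhoods in $\overline O$ whose relative boundary is contained in a single loop.
\end{proposition}

\begin{lemma}\label{lem:dichotomy}
Let $Q$ be a cell of $\A_{-r,2\lambda}$ which is not contained in a loop. Then $Q$ has value $-r$, and $c_0t_\cL\ge r$ for every loop $\cL$ meeting $Q$.
\end{lemma}

\begin{proof}
The open set $Q$ meets $\BB_0$, so it meets $\BB_s$ for all small $s=2^{-n}$. Let $j=r/s$. By (F1), $Q$ lies in a cell of $\BB_s^j$. That cell meets $\BB_s$, so its value is $-js=-r$, and by (F1) this is also the value of $Q$. At a rational point of $Q$ the value of $\BB_s$ is therefore $2\lambda-ks$ for some $k>j$, which is less than $2\lambda-r$. Take such a point inside $\cL$ and let $s\to0$.
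\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cut}]
\step{1}{Negative cells} A negative cell is a cell of $\A_{-r,2\lambda}$ by (F1). Its closure meets $\partial\D$, so it is not contained in a loop. By Lemma~\ref{lem:dichotomy} it meets no loop with $t_\cL\le3\eta$. Being open, it misses $\cB_{3\eta}(\partial\D)$.

\step{2}{A second generation} In each positive cell $O$, let $\Phi_O$ be the zero-boundary field and draw $\A_{-(2\lambda-r),r}(\Phi_O)$. Call its cells \emph{subcells}. Their total values are $0$ and $2\lambda$. By (F1) and Lemma~\ref{lem:dichotomy}, each subcell of value $2\lambda$ lies in a loop. So its closure misses $\partial\D$, and by (F3) \emph{each second-generation edge lies in a loop}.

The closures of the subcells of value $0$ also miss $\partial\D$. Indeed, they are the cells of value $2\lambda-r$ of $\A_{-r,2\lambda-r}(-\Phi_O)$. Given the first generation, they have the same law as the corresponding cells of $\A_{-r,2\lambda-r}(\Phi_O)$. Drawing the latter set in every positive cell gives the total values $-r$, $2\lambda-2r$ and $4\lambda-2r$. By (F1) the cells in question are cells of $\A_{-r,4\lambda-2r}$ of value $4\lambda-2r\ge2\lambda$, and (F2) applies.

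\step{3}{Nested edges} Let $z\in Z_O$, and identify $\overline O$ with the closed disk by a Riemann map. By Step~2, $z$ lies in a gap of every subcell. Start from any subcell, cross the edge spanning the gap that contains $z$, and repeat in the subcell on the other side. This gives infinitely many distinct edges which cut off decreasing neighborhoods of $z$. The edges form a null family, so these neighborhoods shrink to $z$. Each has one edge as its relative boundary.
\end{proof}

\begin{corollary}\label{cor:cut}
Let $C_n$ be connected sets, with diameters bounded away from zero, whose closures meet $\partial\D$. Suppose that each $C_n$ is contained in the closure of a positive cell, or in $\D\cap\cB_{3\eta}(\partial\D)$. Then some loop meets infinitely many $C_n$.
\end{corollary}

\begin{proof}
The closures of the positive cells are disjoint and cover $\D\cap\cB_{3\eta}(\partial\D)$, and each compact subset of $\D$ meets only finitely many of them. So the second case reduces to the first. Along a subsequence, all $C_n$ lie in the same $\overline O$, and points of $\overline{C_n}\cap\partial\D$ converge to some $z\in Z_O$. Take a neighborhood of $z$ as in Proposition~\ref{prop:cut}, too small to contain any $C_n$. For large $n$, the set $C_n$ meets this neighborhood, and hence its relative boundary.
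\end{proof}

\section{Metric balls along the boundary}\label{sec:boundary}

Call a continuum \emph{short} if it lies in $\cB_\eta(A)\setminus A$ for some source $A$. We now show that a short continuum cannot use $\partial\D$ to leave a positive cell.

\begin{proposition}\label{prop:confine}
Every short continuum which meets $\partial\D$ lies in the closure of a positive cell.
\end{proposition}

Say that an edge of $\A_{-r,2\lambda-r}$ is \emph{$\theta$-costly} if no ball $\cB_\theta(\cM)$ about a loop $\cM$ contains both of its endpoints.

\begin{lemma}\label{lem:costly}
For each negative cell $N$ and all sufficiently small rational $\theta>0$, the endpoints of the $\theta$-costly edges of $N$ are dense in $Z_N$.
\end{lemma}

\begin{proof}
\step{1}{Every edge is costly for small $\theta$} Let $x,y$ be its endpoints, and let $I$ be a rational arc containing $x$ but not $y$. Then $d_I(y)>0$. If $x,y\in\cB_\theta(\cM)$, then $d_I(y)\le2\theta$ by \eqref{eq:tri}.

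\step{2}{Mass transport} Fix $\theta$. For each negative cell $N$ with a $\theta$-costly edge, let $Z_N'$ be the closure of the set of endpoints of its $\theta$-costly edges. We must show that $Z'_N=Z_N$.

Give $\D$ the hyperbolic distance $\rho$ and area $du$. Let $H_N$ be the interior of the hyperbolic convex hull of $Z_N$. The sets $H_N$ are disjoint, because two cells lie on opposite sides of some edge, and their hulls lie on opposite sides of the hyperbolic line with the same endpoints. For $u\in H_N$, let $\tau(u)$ be the point nearest to $u$ in the closed convex hull of $Z_N'$. The function
\[
F(u,v)=\mathbb P[\tau(u)\text{ is defined and }\rho(\tau(u),v)<1]
\]
is M\"obius invariant. It is therefore symmetric, since some M\"obius map exchanges $u$ and $v$. For every $v$,
\[
\mathbb E\big[\operatorname{area}\{u:\rho(\tau(u),v)<1\}\big]=\int F(u,v)\,du=\int F(v,u)\,du\le\operatorname{area}\{u:\rho(0,u)<1\}.
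\]
Thus a.s.\ the preimage under $\tau$ of every compact subset of $\D$ has finite area.

\step{3}{Conclusion} Suppose that a component of $\partial\D\setminus Z_N'$ meets $Z_N$. Its endpoints are distinct, since $Z_N'$ has at least two points. Map $\D$ to the upper half-plane so that this component becomes $(0,\infty)$. The hull of $Z_N'$ then contains the imaginary axis and lies to its left, so $\tau(u)=i|u|$ for $u\in H_N$ to its right. As $Z_N$ is perfect, it has infinitely many points in some $[\alpha,\beta]\subset(0,\infty)$. Any $n$ of them span an ideal polygon in $H_N$ of area $(n-2)\pi$, which $\tau$ maps into $i[\alpha,\beta]$. This contradicts Step~2.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:confine}]
\step{1}{Setup} Let $C\subset\cB_\eta(A)\setminus A$ be a continuum meeting $\partial\D$. Then $A$ is an arc or $D(A,\partial\D)\le\eta$. In both cases $\cB_{2\eta}(A)\subset\cB_{3\eta}(\partial\D)$, so $\cB_{2\eta}(A)$ meets no negative cell.

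For a negative cell $N$, the set $\overline\D\setminus N$ is the union of $Z_N$ and a null family of disjoint closed Jordan regions, each bounded by an edge and its gap. Collapse each region onto its closed gap, as one projects a half-disk onto its diameter. This defines a continuous map $p_N\colon\overline\D\setminus N\to\partial\D$ with
\begin{equation}\label{eq:fiber}
p_N^{-1}(z)=\{z\}\qquad\text{for }z\in Z_N.
\end{equation}

\step{2}{A continuum which changes cells contains a piece of some $Z_N$} Suppose that $C$ lies in the closure of no positive cell. We claim that there are a negative cell $N$ and an open arc $J$ with
\begin{equation}\label{eq:piece}
\emptyset\ne J\cap Z_N\subset C.
\end{equation}
If $C\subset\partial\D$, this holds because the endpoints of edges are dense. Otherwise $C$ meets the closure of a positive cell $O$ and also has a point beyond some edge $e$ of $O$. Let $N$ be the cell across $e$. The connected set $p_N(C)$ meets the closed gap of $N$ spanned by $e$ and is not contained in it. So it contains an open arc $J$ adjacent to that gap. This arc meets $Z_N$, which is perfect, and \eqref{eq:fiber} gives \eqref{eq:piece}.

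\step{3}{A small ball crosses a costly edge} Since $C\cap A=\emptyset$, by \eqref{eq:fiber} we can shrink $J$, keeping \eqref{eq:piece}, so that it misses $p_N(A)$. Let $m=\sup_{J\cap Z_N}d_A\in(0,\eta]$, and take $\theta<m$ as in Lemma~\ref{lem:costly}. By lower semicontinuity we can shrink $J$ again so that
\[
m-\theta<d_A\le m\qquad\text{on }J\cap Z_N\neq\emptyset .
\]
The arc $J$ contains the closed gaps of infinitely many $\theta$-costly edges. Choose two of these gaps with a point $z\in Z_N$ strictly between them, and let $J'$ be the smallest closed subarc of $J$ containing both. The connected set $p_N(\cB_{m-\theta}(A))$ contains $p_N(A)$ and misses the endpoints of $J'$. Hence it misses $J'$.

As $z\in\cB_m(A)\setminus A$, there is a loop $\cM$ with $D(A,\cM)\le m$ so close to $z$ that $p_N(\cM)$ has a point between the two gaps. The ball $\cB_\theta(\cM)$ is connected and lies in $\cB_{2\eta}(A)$. It meets $\cB_{m-\theta}(A)$, because by (W4) and Lemma~\ref{lem:basic}(d) the function $d_A$ takes every value in $[0,D(A,\cM)]$ on $K(A,\cM)$. So the connected set $p_N(\cB_\theta(\cM))$ has a point between the gaps and a point outside $J'$. It therefore contains both endpoints of one of the two gaps. By \eqref{eq:fiber} so does $\cB_\theta(\cM)$, which is impossible for a $\theta$-costly edge.
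\end{proof}

\section{Short continua meet large loops}\label{sec:short}

The following compactness statement takes the place of the estimates of \cite{KKMT2}.

\begin{proposition}\label{prop:short}
Let $C_n$ be short continua such that each loop meets only finitely many of them. Then $\diam C_n\to0$. In particular, every short continuum meets a loop.
\end{proposition}

In the setting of (W5), a superscript $W$ refers to $D^W$. For a loop $\cL\subset W$ we have
\begin{equation}\label{eq:exit}
D^W(\cL,\partial W)\le D(\cL,\partial W).
\end{equation}
Indeed, for $t=D(\cL,\partial W)$ the ball $\cB_t(\cL)$ is connected and meets $\partial W$, so its intersection with $W$ is not compact. By (W5)(c) the same is true of $\cB^W_t(\cL)$, which therefore meets $\partial W$.

\begin{proof}[Proof of Proposition~\ref{prop:short}]
\step{1}{Localization} Suppose, after passing to a subsequence, that $\diam C_n>\varepsilon$ for all $n$. By Proposition~\ref{prop:confine} and Corollary~\ref{cor:cut}, only finitely many $C_n$ meet $\partial\D$. So we may assume that $C_n\subset\D$ and that points $x_n\in C_n$ converge to some $x\in\overline\D$. Let $\Delta\ni x$ be an open disk of diameter less than $\varepsilon$, with rational center and radius. Apply (W5) to $V=\Delta\cap\D$. There are countably many such disks, so by (W5)(a) and (CI) we may assume that the second case of Corollary~\ref{cor:cut} holds in every component of $V^\star$, after mapping it to $\D$.

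\step{2}{Large pieces in one component} Put $\delta=\dist(x,\partial\Delta)/4$. For large $n$ we have $|x_n-x|<\delta$, and $C_n$ meets no loop of diameter at least $\delta$. A point of $C_n\cap\overline V$ outside $V^\star$ lies on $\partial\Delta$ or in a loop meeting $\partial\Delta$, so it is within $\delta$ of $\partial\Delta$. Hence $x_n$ belongs to a component $W_n$ of $V^\star$. Let $C_n'$ be the component of $x_n$ in $C_n\cap W_n$. By (T1) its closure meets $\partial W_n$, necessarily within $\delta$ of $\partial\Delta$. Thus $\diam C_n'\ge2\delta$.

The complement of $V^\star$ in the sphere is the union of the closed Jordan region complementary to $V$ and a null family of closed Jordan regions meeting it. It is therefore a finite union of arbitrarily small continua, and so is locally connected. By (T2) we may assume that all $W_n$ equal one component $W$, whose Riemann map $\psi\colon\D\to W$ is uniformly continuous. The connected sets $\psi^{-1}(C_n')$ have diameters bounded away from zero, and their closures meet $\partial\D$.

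\step{3}{Conclusion} Write $C_n\subset\cB_\eta(A_n)\setminus A_n$. Each point of $C_n'$ is a limit of points of loops $\cM\subset W$ with $D(A_n,\cM)\le\eta$. For such a loop, the connected set $\cB_{2\eta}(\cM)$ leaves $W$: it contains $C_n$ if $A_n$ is a loop, and it meets $\partial\D$ if $A_n$ is an arc. By \eqref{eq:exit}, $D^W(\cM,\partial W)\le2\eta$. Hence $C_n'\subset W\cap\cB^W_{2\eta}(\partial W)$. By Corollary~\ref{cor:cut} some loop meets infinitely many $C_n'$, a contradiction.
\end{proof}

\section{Existence of geodesics}\label{sec:existence}

\begin{proposition}\label{prop:exist}
Any two disjoint sources $A,B$ are joined by a geodesic $P$ with $P((0,1))\subset\D$.
\end{proposition}

\begin{proof}
\step{1}{A maximal chain} Let $\ell=D(A,B)$. A \emph{chain} is a family $(A_t)_{t\in T}$ with $\{0,\ell\}\subset T\subset[0,\ell]$, in which $A_0=A$, $A_\ell=B$, the other members are loops, and $D(A_s,A_t)=|s-t|$. Fix a maximal chain. Then
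\begin{equation}\label{eq:max}
\text{no loop $\cM$ and $v\in[0,\ell]\setminus T$ satisfy $D(A_u,\cM)\le|u-v|$ for all $u\in T$.}
\end{equation}
Otherwise the triangle inequality with $A$ or $B$ would turn these inequalities into equalities, and we could add $A_v=\cM$.

For $s<t$ in $T$, (W4) provides a continuum $K_{s,t}\subset K(A_s,A_t)$ meeting $A_s$ and $A_t$. Let $x\in K_{s,t}$ and $v=s+d_{A_s}(x)$. For $u\le s$ and $u'\ge t$ in $T$, Lemma~\ref{lem:basic}(c) gives $d_{A_u}(x)\le v-u$ and $d_{A_{u'}}(x)\le u'-v$. Both are equalities by Lemma~\ref{lem:basic}(b). Thus $K_{s,t}\subset K(A,B)$, and
\begin{equation}\label{eq:K}
d_A(K_{s,t})=[s,t],\qquad d_{A_u}=|u-d_A|\ \text{ on $K_{s,t}$ for all $u\in T\setminus(s,t)$.}
\end{equation}

\step{2}{The set $T$ is dense} Suppose that $(a,b)$ is a component of $[0,\ell]\setminus\overline T$. Take $s_n\uparrow a$ and $t_n\downarrow b$ in $T$, using a constant sequence when the limit belongs to $T$. Let $Q$ be a subsequential Hausdorff limit of $K_{s_n,t_n}$. By \eqref{eq:K} and Lemma~\ref{lem:basic}(a),(d), it is a continuum with $d_A(Q)=[a,b]$, and $d_{A_u}\le|u-d_A|$ on $Q$ for all $u\in T$. Pick $u\in T\cap(a-\eta,a]$. By (T1), $Q$ contains a continuum on which $a<d_A<\min(b,u+\eta)$. This continuum lies in $\cB_\eta(A_u)\setminus A_u$, so it meets a loop by Proposition~\ref{prop:short}. That loop contradicts \eqref{eq:max}.

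\step{3}{One-sided limits} Let $s_n<t_n$ in $T$ both tend to $v$. If $v\in T$, assume that $v\notin[s_n,t_n]$. We claim that $\diam K_{s_n,t_n}\to0$. For large $n$ these continua are short, by \eqref{eq:K} with $u\in T\cap(t_n-\eta,s_n)$. Suppose that a loop $\cM$ meets infinitely many of them. For those $n$ we have $D(A,\cM)\in[s_n,t_n]$. So $D(A,\cM)=v$, and our assumption forces $v\notin T$. Then \eqref{eq:K} gives $D(A_u,\cM)=|u-v|$ for all $u\in T$, contrary to \eqref{eq:max}. Proposition~\ref{prop:short} now proves the claim.

Since the loops form a null family, it follows that $A_t$ converges to a point $\gamma(v-)$ as $t\uparrow v>0$, and to a point $\gamma(v+)$ as $t\downarrow v<\ell$. These points lie in the carpet, and they coincide if $v\notin T$. By lower semicontinuity, $d_{A_u}(\gamma(v\pm))\le|u-v|$ for $u\in T$. In particular $\gamma(v\pm)\in A_v$ if $v\in T$.

\step{4}{The path} Choose a continuous non-decreasing surjection $\varphi\colon[0,1]\to[0,\ell]$ whose non-degenerate fibers are exactly those over the countable set $T\cap(0,\ell)$. On the fiber over such a $v$, let $P$ follow the boundary curve of $A_v$ from $\gamma(v-)$ to $\gamma(v+)$. Over any other $v$, let $P$ be the single point $\gamma(v\pm)$. By Step~3 the sets $P(\varphi^{-1}(t))$ converge to $\gamma(v\pm)$ as $t\to v\pm$, so $P$ is continuous. It runs from $A$ to $B$ in the carpet, and it is admissible because $T$ is dense. Moreover
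\begin{equation}\label{eq:P}
d_{A_u}(P(w))\le|u-\varphi(w)|\qquad\text{for }u\in T,\ w\in[0,1].
\end{equation}
Taking $u=0$ and $u=\ell$ gives $d_A\circ P=\varphi$. If $P(w)\in\cM$ and $P(w')\in\cM'$, then letting $u\to\varphi(w)$ in \eqref{eq:P} gives $D(\cM,\cM')\le|\varphi(w)-\varphi(w')|$. So $\len(P)\le\ell$. Equality holds because $P$ visits all the $A_t$.

\step{5}{The path avoids the boundary} Suppose that $z=P(w)\in\partial\D$ with $0<w<1$, and let $v=\varphi(w)$. Then $v\notin T$, so $\varphi<v$ before time $w$ and $\varphi>v$ after it. Pick $u\in T\cap(v-\eta,v)$. For small $\delta>0$, \eqref{eq:P} shows that $P([w-\delta,w+\delta])\subset\cB_\eta(A_u)\setminus A_u$. By Proposition~\ref{prop:confine} this continuum lies in the closure of a positive cell. Both $P([w-\delta,w])$ and $P([w,w+\delta])$ are continua containing $z$, so by Proposition~\ref{prop:cut} they meet a common loop $\cM$. Since $z\notin\cM$, we get $D(A,\cM)<v<D(A,\cM)$, which is absurd.
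\end{proof}

\begin{proposition}\label{prop:local}
In the coupling of \textup{(W5)}, $D(\cL_1,\cL_2;W)=D^W(\cL_1,\cL_2)$ for all loops $\cL_1,\cL_2\subset W$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:exist} there is a $D^W$-geodesic from $\cL_1$ to $\cL_2$ inside $W$. It is admissible for $\Gamma_\D$, and by (W5)(b) its $D$-length is at most $D^W(\cL_1,\cL_2)$. This proves one inequality.

For the other, let $P$ be an admissible path in $W$ from $\cL_1$ to $\cL_2$, with range $R$ and $D$-length $\ell<\infty$. Cover $\partial W$ by two arcs. Lemma~\ref{lem:basic}(a) then gives $c>0$ such that $\cB_c^W(\partial W)$ misses $R$. By \eqref{eq:exit}, each loop $\cL$ meeting $R$ has $D(\cL,\partial W)>c$. So by (W5)(c), $d_\cL^W(x)\le d_\cL(x)$ whenever $x\in W$ and $d_\cL(x)\le c$. Thus \eqref{eq:G1} holds for $d^W_{\cL_u}$ when its right side is at most $c$. For $g=d^W_{\cL_1}$, the argument for \eqref{eq:G2} now gives
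\[
|g(x)-g(x')|\le|s-s'|\qquad\text{for }(x,s),(x',s')\in G\text{ with }|s-s'|<c.
\]
Hence $g(x)=f(s)$ on $G$, where $f$ is a locally $1$-Lipschitz function on a compact set $S\subset[0,\ell]$. The graph of $g|_R$ is a continuous image of $G$, so it is compact and $g|_R$ is continuous. Therefore $f(S)=g(R)$ contains $[0,D^W(\cL_1,\cL_2)]$. But $f(S)$ has Lebesgue measure at most $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\step{1}{The direct implication} Condition (G1) is Proposition~\ref{prop:exist}; a loop is joined to itself by a constant path. Condition (G2) follows from (W2), condition (G3) from Lemma~\ref{lem:basic}(b), and condition (G4) from (W5)(a) and Proposition~\ref{prop:local}.

\step{2}{The converse: \textup{(W1)--(W4)}} Let $D$ be a geodesic coupling. Lemma~\ref{lem:inK} gives (W4). Every loop $\cM\ne A$ with $D(A,\cM)\le t$ is joined to $A$ by a geodesic in $K(A,\cM)\subset\cB_t(A)$, which gives (W1). Right-continuity in (W2) is part of (G2). The left limit is as required because $\cB_t^-(A)$ is the closure of $\bigcup_{s<t}\cB_s(A)$. If $\cB_t(A)$ misses $B$, then $t<D(A,B)$ and $d_B\ge D(A,B)-t$ on $\cB_t(A)$, by Lemma~\ref{lem:basic}. Equality holds at a point of a geodesic where $d_A=t$, and such a point exists by Lemmas~\ref{lem:inK} and~\ref{lem:basic}(d). This gives (W3).

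\step{3}{The converse: \textup{(W5)}} Take $D^W=D(\cdot,\cdot\,;W)$. Then (a) is (G4), and (b) holds by the definition of length. For (c), let $\cL,\cM\subset W$ be distinct loops with $D(\cL,\cM)\le D(\cL,\partial W)$. A point $x\in K(\cL,\cM)\cap\partial W$ would have $d_\cL(x)\ge D(\cL,\cM)$, hence $d_\cM(x)=0$, hence $x\in\cM\subset W$. So there is no such point. Geodesics from $\cL$ to $\cM$ therefore stay in $W$, and $D^W(\cL,\cM)=D(\cL,\cM)$. The two balls in (c) thus contain the same loops of $W$, and so have the same intersection with $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:behavior}]
We may assume $A\neq B$. Let $P'$ be any geodesic from $A$ to $B$. By Lemmas~\ref{lem:inK} and~\ref{lem:basic}(d), $d_A$ is continuous on its range, so the density statement follows from admissibility. The loops visited by $P'$ form a chain, by the definition of length and the triangle inequality. Extend it to a maximal chain and construct $P$ as in Proposition~\ref{prop:exist}. A point of $P'$ on no loop is a limit of points of distinct loops of the chain, so it is one of the points $\gamma(v\pm)$. These lie on $P$, which stays in $\D$.
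\end{proof}

\end{document}
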